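\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\e}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\con}{\mathrm{con}}
\newcommand{\Res}{\operatorname{Res}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Local models of singularities of affine special K\"ahler structures in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the asymptotics of the metric and of the flat connection of a special K\"ahler structure at generic points of a singular hypersurface, in any dimension, and we list exactly the asymptotic types that occur.
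The only hypothesis is that the conformal distortion of the metric grows at most polynomially.
It is necessary, and it holds automatically in real dimension two, as well as in complex dimension at least three if the cubic form is generic at a single point.
In real dimension two we obtain exact normal forms, with essential singularities of the cubic form allowed.
\end{abstract}

\section{Introduction}

Special K\"ahler geometry originates in supersymmetric field theory. We use the intrinsic formulation due to Freed~\cite{Freed}.

\begin{defn}
An \emph{(affine) special K\"ahler structure} on a K\"ahler manifold $(M,g,I,\omega)$ is a flat torsion-free connection $\nabla$ on $TM$ such that $\nabla\omega=0$ and $(\nabla_XI)Y$ is symmetric in $X$ and $Y$. We keep $I$ fixed and denote the structure by $(g,\nabla)$.
\end{defn}

The base of an algebraic integrable system carries such a structure away from the discriminant~\cite{Freed}, and $g$ cannot be complete unless it is flat~\cite{Lu}. One is thus led to ask what the singularities look like. Analytic singular sets of complex codimension at least two are removable (Remark~\ref{Rem_Removable}), so the question concerns hypersurfaces. On a Riemann surface these are isolated points.

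Put $z=re^{i\theta}$, $\rho=\log r$ and $L=-\rho$. Suppose that the holomorphic cubic form $\Xi$ of a structure on a punctured disc has finite order $n$ at the origin. Haydys~\cite{Haydys} proved that $g$ is then asymptotic either to $Cr^\beta|dz|^2$ with $\beta<n+1$, or to $Cr^{n+1}L|dz|^2$. Callies and Haydys~\cite{CH} proved that $\nabla$ is asymptotic to a corresponding \emph{conical} or \emph{logarithmic} model, and derived from this its holonomy. For $\Xi\not\equiv0$, Shi, Wang and Xu~\cite{SWX} have shown that finite order is equivalent to polynomial area growth. Essential singularities do occur~\cite{HX}. Two-dimensional models also appear in the study of collapsing by Sun and Zhang~\cite{SZ}.

In higher dimensions, the results known to us concern integrable systems. Hwang and Oguiso~\cite{HO} found the period maps of principally polarized stable Lagrangian fibrations. Tosatti and Zhang~\cite{TZ} bounded the metric from above near the discriminant of a projective hyperk\"ahler fibration. Huang, Wang and Xu~\cite{HWX} obtained logarithmic asymptotics along the nodal strata of the $\mathrm{SL}_2(\C)$ Hitchin base.

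In this article the theorem of~\cite{CH} is freed both from the finite order assumption and from the restriction on the dimension. We begin with surfaces. Put $s_\kappa=\kappa^{-1}\sinh(\kappa L)$ for $\kappa>0$ and $s_0=L$. For a nowhere vanishing holomorphic function $f$ on a small punctured disc, define
\begin{equation}\label{Eq_Model2D}
g_{\kappa,f}=|f|\,s_\kappa\,|dz|^2,\qquad
\omega_{\kappa,f}\,v=\partial\log\bigl(|f|s_\kappa\bigr)\,v+\frac1{2s_\kappa}\,\frac{\bar f}{|f|}\,\frac{d\bar z}{\bar z}\,\bar v .
\end{equation}
Here $\omega_{\kappa,f}$ is a connection form in the frame $(\partial_x,\partial_y)$, acting on $v\in\R^2=\C$. The logarithmic models of~\cite{CH} are those with $\kappa=0$ and $f=Cb\,z^{n+1}$, where $C>0$ and $|b|=1$. The conical ones have the connection form $\frac\beta2\frac{dz}z$.

\begin{thm}\label{Thm_2D}
Each pair \eqref{Eq_Model2D} is a special K\"ahler structure with $\Xi=-\frac i4f\,z^{-1}dz^3$. Conversely, every special K\"ahler structure with $\Xi\not\equiv0$ on a punctured disc is equal to \eqref{Eq_Model2D} near the puncture, in a holomorphic coordinate which is unique up to rotation. Isomorphism classes of such germs correspond bijectively to pairs $(\kappa,f)$, $\kappa\geq0$, modulo $f(z)\sim c^2f(cz)$, $|c|=1$.
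\end{thm}

If $\Xi\equiv0$, then $g$ is flat and $\nabla$ is its Levi-Civita connection. For meromorphic $\Xi$, Theorem~\ref{Thm_2D} can also be assembled from the correspondence of Haydys and Xu~\cite{HX} and the normal form for hyperbolic metrics of Feng, Shi and Xu~\cite{FSX}. The additional point is that the zeros of $\Xi$ never accumulate at the puncture.

\begin{corollary}\label{Cor_2D}
Let $n+1$ be the winding number of $f$, and put $\beta=n+1-\kappa$.
\begin{enumerate}
\item If $\kappa>0$, the holonomy of $\nabla$ is conjugate to the rotation by $\pi\beta$. If $\kappa=0$, it is $(-1)^\beta$ times a nontrivial unipotent matrix.
\item If $\Xi$ has finite order, then in any holomorphic coordinate the connection form differs from its model in~\cite{CH} by terms whose $d\rho$ and $d\theta$ coefficients are $O(r^{\min(1,\kappa)})$ for $\kappa>0$ and $O(\rho^{-2})$ for $\kappa=0$. These rates are optimal.
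\end{enumerate}
\end{corollary}

In particular, Kodaira fibers of type $\mathrm I_0$ and $\mathrm I_0^*$ give rise to conical singularities only, as was expected in the final remark of~\cite{CH}.

\medskip
Now let $M$ be a connected complex manifold of dimension $m$, let $D\subset M$ be a smooth connected hypersurface, and let $(g,\nabla)$ be special K\"ahler on $M\setminus D$. Coordinates $(z,w_2,\dots,w_m)$ are called \emph{adapted} if $D=\{z=0\}$, and we put
\[
\vt_1=dz/z,\qquad \vt_j=dw_j\quad(j\ge2).
\]
We say that $g$ has \emph{polynomial distortion} if the ratio of its largest to its smallest eigenvalue, with respect to a smooth Hermitian metric on $M$, is $O(r^{-N})$ for some $N$ near each point of $D$. For $m=1$ this is no condition at all.

\begin{defn}
A \emph{type} is a triple $(k,a,\e)\in\Z_{\ge0}\times\R^m\times\{0,1\}^m$. The index $j$ is \emph{logarithmic} if $\e_j=1$ and \emph{conical} if $\e_j=0$. A type is \emph{admissible} if
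\begin{itemize}
\item[(A1)] the multiset $\{e^{2\pi ia_j}:\e_j=1\}$ is invariant under complex conjugation;
\item[(A2)] each $j\geq2$ satisfies at least one of the three conditions
\[
a_j>a_1+k;\qquad a_j=a_1+k\ \text{ and }\ \e_j\le\e_1;\qquad k=a_j=\e_ja_1=0 .
\]
\end{itemize}
\end{defn}

To a type we attach the multivalued coframe
\begin{equation}\label{Eq_Eta}
\eta_j=e^{h}z^{a_j}\vt_j,\qquad\text{where $h=z^{-k}$ if $k>0$ and $h=0$ if $k=0$.}
\end{equation}
Given a matrix $B(w)$ with $B\bar B=1$, whose rows and columns are labelled by the logarithmic indices, let $\nabla^0$ be the real connection defined by
\begin{equation}\label{Eq_ModelConn}
\nabla^0\eta_j=-\frac{\e_j}{2\rho}\Bigl(\frac{dz}z\otimes\eta_j-\frac{d\bar z}{\bar z}\otimes\sum_lB_{jl}\,\bar\eta_l\Bigr).
\end{equation}
For $m=1$ and $k=0$ this is the list of models in~\cite{CH}, with $a_1=\frac\beta2+1$ and $B=\bar b$. Indeed, (A2) is then void, and (A1) says that $\beta\in\Z$ in the logarithmic case.

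A statement holds at \emph{generic} points of $D$ if the set where it fails is locally contained in a proper analytic subset of $D$. The following is our main result.

\begin{thm}\label{Thm_Main}
Let $m\ge2$ and suppose that $g$ has polynomial distortion. Then there is an admissible type $(k,a,\e)$, unique up to permutations of the indices $j\ge2$, such that each generic point of $D$ is the center of adapted coordinates in which
\begin{align}
g&=\sum_{j,l}\bigl(H_{jl}(w)+O(L^{-1/2})\bigr)\,L^{(\e_j+\e_l)/2}\,\eta_j\bar\eta_l,\label{Eq_MainMetric}\\
\nabla&=\nabla^0+O(L^{-3/2})\,d\rho+O(L^{-3/2})\,d\theta+O(1)\,dw+O(1)\,d\bar w.\label{Eq_MainConn}
\end{align}
The errors in \eqref{Eq_MainConn} are measured in the operator norm of $g$. The matrices $H$ and $B$ are real analytic, and $H$ is positive definite. Moreover, $H_{jl}=0$ unless $\e_j=\e_l$ and $a_j-a_l\in\Z$, and $B_{jl}=0$ unless $a_j+a_l\in\Z$.

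Conversely, every admissible type occurs.
\end{thm}

No integrality or quasi-unipotence of the holonomy is assumed, and the metric may collapse or blow up in the directions tangent to $D$. Since \eqref{Eq_MainMetric} implies polynomial distortion, the hypothesis cannot be weakened. Notice the contrast with Theorem~\ref{Thm_2D}: for $m\geq2$ the arbitrary function $f$ disappears, and the only essential singularity left is the factor $\exp(z^{-k})$.

The hypothesis is often automatic. A cubic form $\Xi$ on a vector space is \emph{nondegenerate} if $\Xi(X,\cdot,\cdot)=0$ implies $X=0$. Following Harrison~\cite{Harrison}, we call it \emph{central} if the only endomorphisms $E$ with $\Xi(E\cdot,\cdot,\cdot)=\Xi(\cdot,E\cdot,\cdot)$ are the scalars. For $m\ge3$ a generic cubic form is central (Remark~\ref{Rem_Central}).

\begin{thm}\label{Thm_Auto}
The metric $g$ has polynomial distortion in each of the following cases:
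\begin{itemize}
\item[(a)] locally along $D$, $g$ is bounded by $r^{-N}$ times a smooth metric;
\item[(b)] $\Xi$ has at most a pole along $D$ and is nondegenerate at some point;
\item[(c)] $\Xi$ is central at some point of $M\setminus D$.
\end{itemize}
In cases \textup{(a)} and \textup{(b)} we have $k=0$.
\end{thm}

For $m=1$, condition (b) is the hypothesis of~\cite{CH}. In case (c) nothing is assumed about the behavior near $D$. As on surfaces, the growth of the metric determines the holonomy.

\begin{corollary}\label{Cor_Holonomy}
In the setting of Theorem~\ref{Thm_Main}, the Jordan form of the holonomy of $\nabla$ around $D$ consists of the pair of eigenvalues $e^{\pm2\pi ia_j}$ for each conical $j$, and of a block of size two with eigenvalue $e^{2\pi ia_j}$ for each logarithmic $j$.
\end{corollary}

For example, if $0<t<\frac12$, the type $k=0$, $a=(t,1-t)$, $\e=(1,1)$ is admissible. Its holonomy has Jordan blocks with non-real eigenvalues, which is impossible for a product of the models of~\cite{CH}.

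The restriction to generic points is necessary (Remark~\ref{Rem_Sharp}), and we do not classify the behavior at the remaining points. Without polynomial distortion, \eqref{Eq_MainMetric} and \eqref{Eq_MainConn} still hold, at every point of $D$, but with a coframe of closed holomorphic forms in place of \eqref{Eq_Eta}; see Proposition~\ref{Prop_Asympt}.

Several ingredients of the proof have earlier sources. Proposition~\ref{Prop_Orbit} is a form of Schmid's nilpotent orbit theorem~\cite{Schmid} in weight one. For versions without quasi-unipotence see~\cite{SS,Deng}; we include a short direct proof. The choice of coordinates is modelled on that of Hsiang and Pati~\cite{HP}, see also~\cite{BBGM}. The linear system behind Theorem~\ref{Thm_Auto}(c) is the cubic condition of Donagi and Markman~\cite{DM}.

\section{Preliminaries}\label{Sect_Prelim}

\paragraph{Conventions.}
By $U$ we denote a small polydisc with adapted coordinates, which we shrink when necessary, and $U^*=U\setminus D$. Multivalued objects live on the universal cover of $U^*$. Estimates are meant for $r\to0$ and $0\le\theta\le2\pi$, uniformly in $w$. A \emph{unit} is a nowhere vanishing holomorphic function on $U$.

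Let $\cR$ be the ring of finite sums of functions $z^\mu\phi$, where $\mu\ge0$ is real and $\phi$ is holomorphic on $U$. It does not depend on the adapted coordinates and is preserved by $\partial_{w_j}$. Each $\phi\in\cR$ has a limit $\phi|_D$ at $z=0$, and $\phi-\phi|_D$, $\partial_\rho\phi$, $\partial_\theta\phi$ are $O(r^\delta)$ for some $\delta>0$.

The cubic form is $\Xi=-\omega(\pi^{1,0},\nabla\pi^{1,0})$. It is symmetric and holomorphic~\cite{Freed}.

\paragraph{Parallel forms.}
On a simply connected special K\"ahler manifold, let $V$ be the $2m$-dimensional space of parallel real $1$-forms. Write $v=v'+v''$ for the decomposition of $v\in V_\C$ into types $(1,0)$ and $(0,1)$. The form $v$ is closed because $\nabla$ is torsion-free, and $v\circ I$ is closed because $\nabla I$ is symmetric. Hence $v'$ is closed and holomorphic.

Normalize the Hermitian product of covectors so that $e_1,\dots,e_m,\bar e_1,\dots,\bar e_m$ are orthonormal whenever $g=\sum|e_j|^2$, and put
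\[
Q(u,v)=\langle u',v'\rangle-\langle u'',v''\rangle .
\]
Then $Q(u,v)=i\Omega(u,\bar v)$, where $\Omega$ is a constant multiple of the symplectic form dual to $\omega$. So $Q$ is a constant Hermitian form of signature $(m,m)$ on $V_\C$.

Given $\e\in\{0,1\}^m$, call a basis $(\xi_j,\zeta_j)_{j=1}^m$ of $V_\C$ \emph{standard} if different pairs are $Q$-orthogonal and the Gram matrix of the $j$th pair is
\[
\begin{pmatrix}1&0\\0&-1\end{pmatrix}\ \text{ for }\e_j=0,\qquad
\begin{pmatrix}0&2\\2&0\end{pmatrix}\ \text{ for }\e_j=1 .
\]
Put $\alpha_j=\xi_j'$ and $\gamma_j=\zeta_j'$. Since $Q\ge0$ on the span of the $\xi_j$, we have
\begin{equation}\label{Eq_Half}
|\xi'|^2\ge\tfrac12|\xi|^2
\end{equation}
for each $\xi$ in this span. Thus the $\alpha_j$ form a holomorphic coframe, and $\gamma=\tau\alpha$ with a holomorphic matrix $\tau$. Moreover,
\begin{equation}\label{Eq_gFormula}
g=\sum_{\e_j=0}\bigl(|\alpha_j|^2-|\gamma_j|^2\bigr)+\sum_{\e_j=1}\Re(\gamma_j\bar\alpha_j).
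\end{equation}
Indeed, the right hand side is $\sum\pm|u'|^2$, where $u$ runs over a $Q$-orthonormal basis and $\pm1=Q(u,u)$. This sum is independent of the basis, and at a given point we may use the basis $(e_j,\bar e_j)$.

\begin{lem}\label{Lem_Harnack}
Let $x,y$ be points of a holomorphically embedded half-plane, at hyperbolic distance $d$. Then $|v|^2(x)\le e^d|v|^2(y)$ for all $v\in V_\C$.
\end{lem}
\begin{proof}
We may assume that $v$ is real and nonzero. Complete it to a real Darboux basis. Multiplying the second half of this basis by $2i$ we obtain a standard basis with $\e=(1,\dots,1)$ and $\xi_1=v$. By \eqref{Eq_gFormula} the matrix of $g$ in the coframe $\alpha$ is $Y=\frac12(\tau+\tau^*)$, which is positive definite and pluriharmonic. Harnack's inequality gives $Y(x)\ge e^{-d}Y(y)$, and $|v|^2=2(Y^{-1})_{11}$.
\end{proof}

\begin{remark}\label{Rem_Removable}
Let $(g,\nabla)$ be defined on a ball minus an analytic set of codimension at least two. This domain is simply connected. Take a standard basis with $\e=(1,\dots,1)$. The forms $v'$, $v\in V_\C$, extend by the Hartogs theorem, and $\alpha_1\wedge\dots\wedge\alpha_m$ acquires no zeros, since these would form a hypersurface. Hence $\tau$ extends, and $\tau+\tau^*$ stays positive by the minimum principle. So $g$ extends. The parallel forms extend too, and remain a frame because their $Q$-Gram matrix is constant. So $\nabla$ extends.
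\end{remark}

For examples we use the following converse construction~\cite{ACD}, see also~\cite{Hitchin}. Let $(E,\Omega)$ be a real symplectic vector space and $\Pi$ a holomorphic Lagrangian immersion into $E_\C$. If the pull-back of $i\Omega(\cdot,\bar\cdot)$ is positive definite, then it is a special K\"ahler metric, and $\nabla$ is the connection for which $\Re\Pi$ is affine. The structure descends from a covering if the deck transformations act on $d\Pi$ through $\mathrm{Sp}(E)$.

\section{Models of singularities}\label{Sect_Models}

\subsection{Real dimension two}\label{Sect_Models2D}

Let $\kappa>0$. Put $\sigma=z^\kappa$ and $\alpha=\varphi\,dz$, where $f=2\kappa z^\kappa\varphi^2$. Define $\nabla$ by declaring $\xi=\alpha+\overline{\sigma\alpha}$ and $\bar\xi$ parallel. Solving for $\nabla\alpha$ we find
\[
\nabla\alpha=\frac{\bar\sigma\,d\sigma\otimes\alpha-d\bar\sigma\otimes\bar\alpha}{1-|\sigma|^2},
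\qquad\text{and we set}\quad g=(1-|\sigma|^2)|\alpha|^2 .
\]
For $\kappa=0$ put $\alpha=\varphi\,dz$, where $f=\varphi^2$, and declare $\Re\alpha$ and $\Im(\log z\;\alpha)$ parallel. Then
\[
\nabla\alpha=-\frac1{2\rho}\Bigl(\frac{dz}z\otimes\alpha-\frac{d\bar z}{\bar z}\otimes\bar\alpha\Bigr),
\qquad\text{and we set}\quad g=L|\alpha|^2 .
\]
In both cases the parallel forms have closed $(1,0)$ and $(0,1)$ parts, and the area form of $g$ is a constant multiple of their wedge product. Hence $(g,\nabla)$ is special K\"ahler. The connection form sends $v$ to $-(\nabla dz)(v)$. Substituting $\alpha=\varphi\,dz$ we obtain \eqref{Eq_Model2D}, which is single-valued.

The $(0,1)$ part of $\nabla_{\partial_z}\partial_z$ is $\bigl(2s_\kappa|f|z\bigr)^{-1}f\,\partial_{\bar z}$, and $\omega(\partial_z,\partial_{\bar z})=\frac i2|f|s_\kappa$. Therefore $\Xi=-\frac i4fz^{-1}dz^3$. The Gaussian curvature $K$ satisfies
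\begin{equation}\label{Eq_Hyp}
2Kg=\frac{|dz|^2}{r^2s_\kappa^2},
\end{equation}
which is the hyperbolic cone of angle $2\pi\kappa$, or the cusp if $\kappa=0$.

\subsection{Higher dimensions}\label{Sect_ModelsHigh}

Fix an admissible type. We construct a special K\"ahler structure on $U^*$ with
\begin{equation}\label{Eq_Comparable}
g\asymp\sum_jL^{\e_j}|\eta_j|^2 .
\end{equation}
By (A1) there is an involution $j\mapsto j^*$ of the logarithmic indices such that $a_j+a_{j^*}\in\Z$, and $j^*=j$ whenever $2a_j\in\Z$. Put $Z_j=e^hz^{a_j}w_j$ for $j\ge2$, and $q=\sum_{\e_j=1}Z_jZ_{j^*}$. Define
\[
\begin{aligned}
Z_1&=e^hz^{a_1+k},&\quad F&=-\tfrac14\,q\log z&&\text{if }(k,a_1)\neq(0,0),\\
Z_1&=\log z,& F&=-\tfrac14\,q\log z+\tfrac16\e_1Z_1^3\quad&&\text{if }(k,a_1)=(0,0).
\end{aligned}
\]
Then $dZ_1$ is a unit times $\eta_1$, and for $j\geq2$
\[
dZ_j=\eta_j+(a_jz^k-k)\,w_j\,z^{a_j-a_1-k}\,\eta_1 .
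\]
By (A2) the last coefficient belongs to $\cR$, and it vanishes on $D$ if $\e_j>\e_1$. Hence $Z$ is a local coordinate system on the universal cover of $U^*$, and
\begin{equation}\label{Eq_ZvsEta}
\sum L^{\e_j}|dZ_j|^2\asymp\sum L^{\e_j}|\eta_j|^2 .
\end{equation}

Let $W_j=\partial F/\partial Z_j$. The map $\Pi=(Z,W)$ is a Lagrangian immersion for $\Omega_0=\sum dZ_j\wedge dW_j$. Give $\C^{2m}$ the real structure which sends $(Z_j,W_j)$ to $(\bar W_j,\bar Z_j)$ for conical $j$, and to $(-\bar Z_{j^*},\bar W_{j^*})$ for logarithmic $j$. Then $\Omega=-i\Omega_0$ is real, and $i\Omega(\cdot,\bar\cdot)$ pulls back to
\begin{equation}\label{Eq_gModel}
g=\sum_{\e_j=0}\bigl(|dZ_j|^2-|dW_j|^2\bigr)+2\sum_{\e_j=1}\Re\bigl(dW_{j^*}\,d\bar Z_j\bigr).
\end{equation}
A turn around $D$ changes $F$ by $-\frac{\pi i}2q$ plus an affine function of $Z$. With $\lambda_j=e^{2\pi ia_j}$, it therefore acts by
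\[
dZ_j\mapsto\lambda_j\,dZ_j,\qquad dW_j\mapsto\bar\lambda_j\bigl(dW_j-\pi i\,\e_j\,dZ_{j^*}\bigr).
\]
This linear map preserves $\Omega_0$ and the Hermitian form, so it is real and symplectic.

It remains to estimate \eqref{Eq_gModel}. We claim that
\[
\frac{\partial^2F}{\partial Z_j\partial Z_l}=-\tfrac12\,\e_j\,\delta_{l\,j^*}\log z+O(1),
\]
and that the entries with both indices conical are $O(|w|^2)$. If $(k,a_1)=(0,0)$, this is immediate, because all $a_j\geq0$ by (A2). Otherwise regard $\log z$ as a function $\ell(Z_1)$. The functions
\[
Z_1\ell'=\frac{z^k}{(a_1+k)z^k-k}=:\psi(z),\qquad Z_1^2\ell''=z\psi\psi'-\psi
\]
are holomorphic at $z=0$. For logarithmic $j\geq2$ we have $Z_j/Z_1=z^{a_j-a_1-k}w_j=O(|w|)$ by (A2). The claim follows by differentiating $-\frac14q\ell$ twice.

So the matrix of $g$ in the coframe $dZ$ is $L\operatorname{diag}(\e_j)+O(1)$, and its conical block is close to the identity for small $w$. Thus $g$ is positive on a small $U^*$, and \eqref{Eq_Comparable} follows from \eqref{Eq_ZvsEta}.

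\section{Proofs of the theorems and their corollaries}\label{Sect_Proofs}

Let $(g,\nabla)$ be an arbitrary special K\"ahler structure on $U^*$, where $m\ge1$. Let $V$ be the space of parallel forms on the universal cover, and let $T\in\mathrm{Sp}(V)$ be the pull-back by the deck transformation $\log z\mapsto\log z+2\pi i$. The holonomy of $\nabla$ has the same Jordan form as $T$. Superscripts ``$\log$'' and ``$\con$'' select the logarithmic and the conical part of a column, or the corresponding diagonal block of a matrix.

\begin{proposition}\label{Prop_Orbit}
There are $\e\in\{0,1\}^m$, a standard basis $(\xi_j,\zeta_j)$, and numbers $\lambda_j$ of modulus one with the following properties.
\begin{itemize}
\item[(i)] $T\xi_j=\lambda_j\xi_j$. If $j$ is conical, then $\zeta_j=\bar\xi_j$. If $j$ is logarithmic, then $T\zeta_j=\lambda_j(\zeta_j-2\pi i\,\xi_j)$.
\item[(ii)] The multiset $\{\lambda_j:\e_j=1\}$ is invariant under conjugation. There is a constant matrix $R$ with $R\bar R=1$, and $R_{jl}=0$ unless $\lambda_j\lambda_l=1$, such that $\xi^{\log}=R\,\overline{\xi^{\log}}$ and $\zeta^{\log}=-R\,\overline{\zeta^{\log}}$.
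\item[(iii)] $\gamma_j=-\e_j\log z\;\alpha_j+\sum_l\sigma_{jl}\alpha_l$, where each $\sigma_{jl}$ is the product of some $z^\mu$, $\mu\geq0$, and a holomorphic function on $U$. Moreover, $\|\sigma^{\con}\|<1$ on $U$, including $D$.
\end{itemize}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{Lem_Harnack} to the half-planes $\{w=\mathrm{const}\}$ with the coordinate $\log z$. The distance $d$ between $\log z$ and $\log z+2\pi i\nu$ satisfies $e^d=O(\nu^2)$. Hence $\|T^\nu\|=O(|\nu|)$ as $\nu\to\pm\infty$. So the Jordan decomposition reads $T=S(1+\cN)$, where $S\in\mathrm{Sp}(V)$ is semisimple with eigenvalues of modulus one, $\cN\in\mathfrak{sp}(V)$ commutes with $S$, and $\cN^2=0$.

The space $V_1=\operatorname{im}\cN$ is isotropic, and its symplectic orthogonal is $\ker\cN$. The powers of $S$ form a relatively compact group, so $S$ commutes with an $\Omega$-compatible complex structure $J$ on $V$. We obtain an $S$-invariant splitting $V=V_1\oplus JV_1\oplus V_0$, where $V_0$ is the symplectic orthogonal of $V_1\oplus JV_1$. The map $\cN$ vanishes on $V_1\oplus V_0$ and takes $JV_1$ isomorphically onto $V_1$.

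The form $Q$ is positive on one of the two eigenspaces of $J$ in $(V_0)_\C$. In it choose a $Q$-orthonormal basis of eigenvectors $\xi_j$ of $S$, and put $\zeta_j=\bar\xi_j$. These are the conical pairs.

Put $\cN'=\frac i{2\pi}\cN$. On $(JV_1)_\C$ the form $Q(\cN'\cdot,\cdot)$ is Hermitian, nondegenerate and $S$-invariant. Choose a basis of eigenvectors $\zeta_j$ of $S$ with $Q(\cN'\zeta_j,\zeta_l)=2\chi_j\delta_{jl}$, where $\chi_j=\pm1$, and put $\xi_j=\chi_j\cN'\zeta_j$. These are the logarithmic pairs. The resulting basis is standard, and $T\zeta_j=\lambda_j(\zeta_j-2\pi i\chi_j\xi_j)$ for logarithmic $j$.

Define $\sigma$ by $\gamma_j=-\e_j\chi_j\log z\;\alpha_j+\sum\sigma_{jl}\alpha_l$. The deck transformation multiplies $\sigma$ on both sides by diagonal unitary matrices. Hence $\sigma_{jl}=z^\mu\phi$ with $0\le\mu<1$ and $\phi$ holomorphic on $U^*$. For $0\le\theta\le2\pi$, the distance from $\log z$ to a base point is $\log L+O(1)$. Thus Lemma~\ref{Lem_Harnack} gives
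\[
c^{-1}L^{-1}\|v\|^2\le|v|^2\le cL\|v\|^2,
\]
where $\|\cdot\|$ is a fixed norm on $V_\C$ and $c$ is locally uniform in $w$. Together with \eqref{Eq_Half} this yields $\tau=O(L)$. So $\phi=O(Lr^{-\mu})$, and $\phi$ extends holomorphically to $U$.

In particular, $\sigma$ is bounded. By \eqref{Eq_gFormula}, the $j$th diagonal entry of $g$ in the coframe $\alpha$ is $\chi_jL+O(1)$ for logarithmic $j$. Hence $\chi_j=1$, which proves (i). Statement (ii) holds because $V_1$, $JV_1$ and $S$ are real, while $\cN'$ is imaginary.

Finally, positivity of $g$ on the subspace $\{\alpha^{\log}=0\}$ means that $\|\sigma^{\con}\|<1$ on $U^*$. This norm is single-valued and continuous on $U$. It is subharmonic in $z$ for $z\neq0$, hence also across $z=0$. By the maximum principle it is less than $1$ on $D$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{Thm_2D}}]
The first statement was proved in Section~\ref{Sect_Models2D}. For the converse, apply Proposition~\ref{Prop_Orbit} with $m=1$.

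Suppose that $\e_1=1$. Then $\lambda_1=\pm1$ and $\sigma$ is holomorphic. Multiplying $\xi$ and $\zeta$ by a constant of modulus one, we achieve $R=1$. In the coordinate $ze^{-\sigma}$, which we call $z$ again, $\gamma=-\log z\;\alpha$. Thus $\xi=2\Re\alpha$, $\zeta=-2i\Im(\log z\;\alpha)$ and $g=L|\alpha|^2$. This is the model with $\kappa=0$.

Suppose that $\e_1=0$. The deck transformation multiplies $\sigma$ by $\lambda_1^{-2}$. If $\sigma(0)\ne0$, then $T=\pm1$, and we may replace $\xi$ by $(\xi-\overline{\sigma(0)}\,\bar\xi)/\sqrt{1-|\sigma(0)|^2}$. So we can assume that $\sigma(0)=0$. If $\sigma\equiv0$, then $\alpha$ is parallel and $\Xi\equiv0$. Otherwise $\sigma=z^\kappa u$ with $\kappa>0$ and a unit $u$, and we take $zu^{1/\kappa}$ as the new coordinate. Then $\xi=\alpha+\overline{z^\kappa\alpha}$ and $g=(1-r^{2\kappa})|\alpha|^2$. Writing $\alpha=\varphi\,dz$, the function $f=2\kappa z^\kappa\varphi^2$ is single-valued, and we have the model with this $\kappa$.

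By \eqref{Eq_Hyp} the structure determines $\kappa$. A coordinate in which a hyperbolic cone or cusp has the form \eqref{Eq_Hyp} is unique up to rotation~\cite{FSX}. Given the coordinate, $\Xi$ determines $f$, and a rotation transforms $f$ as stated.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{Cor_2D}}]
A turn around the origin multiplies $\alpha$ by $e^{\pi i\beta}$, so the first part can be read off from the parallel forms in Section~\ref{Sect_Models2D}.

Let $z$ be any coordinate and $\tilde z$ the coordinate of Theorem~\ref{Thm_2D}. In the frame defined by $z$, the connection form is given by \eqref{Eq_Model2D} with $f$ replaced by $f(\tilde z)(d\tilde z/dz)^2$, with $s_\kappa$ evaluated at $\tilde L=-\log|\tilde z|$, and with $d\bar z/\bar z$ replaced by the conjugate of $d\tilde z/\tilde z$. Here
\[
f(\tilde z)(d\tilde z/dz)^2=z^{n+1}\bigl(c+O(r)\bigr),\quad c\neq0,\qquad \tilde L=L+O(1),\qquad \frac{d\tilde z}{\tilde z}=\bigl(1+O(r)\bigr)\frac{dz}z .
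\]
If $\kappa>0$, the complex linear part is $\bigl(\frac\beta2+O(r)+O(r^{2\kappa})\bigr)\frac{dz}z$, and the antilinear part has order exactly $r^\kappa$. If $\kappa=0$, use $\tilde L^{-1}=L^{-1}+O(L^{-2})$. The rates are attained by $f=z^{n+1}e^z$ in the first case, and by $\tilde z=2z$ in the second.
\end{proof}

We return to arbitrary $m$. The next proposition applies in particular to $\eta=\alpha$, and then needs no hypothesis on $(g,\nabla)$.

\begin{proposition}\label{Prop_Asympt}
Let $\eta$ be a holomorphic coframe on the universal cover of $U^*$ such that the deck transformation multiplies $\eta_j$ by $\lambda_j$. Suppose that $\alpha=C\eta$, that $C$ and $C^{-1}$ have entries in $\cR$, and that $C_{jl}|_D=0$ whenever $\e_j>\e_l$. Then \eqref{Eq_MainMetric} and \eqref{Eq_MainConn} hold, with real analytic $H>0$ and $B$. Moreover, $H_{jl}=0$ unless $\e_j=\e_l$ and $\lambda_j=\lambda_l$, and $B_{jl}=0$ unless $\lambda_j\lambda_l=1$.
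\end{proposition}

\begin{proof}
The matrix $C|_D$ is block triangular. Denote its diagonal blocks by $C^{\log}(w)$ and $C^{\con}(w)$; they are invertible. By \eqref{Eq_gFormula} and Proposition~\ref{Prop_Orbit}(iii), the matrix of $g$ in the coframe $L^{\e_j/2}\alpha_j$ equals, up to $O(L^{-1/2})$, the positive block diagonal matrix with blocks $1$ and $\bigl(1-(\sigma^{\con})^*\sigma^{\con}\bigr)|_D$. The transition matrix from $L^{\e_j/2}\eta_j$ to $L^{\e_j/2}\alpha_j$ is $\operatorname{diag}(C^{\log},C^{\con})+O(L^{-1/2})$. This proves \eqref{Eq_MainMetric}, and $|\eta_j|\asymp L^{-\e_j/2}$. Put
\[
B=(C^{\log})^{-1}R\,\overline{C^{\log}},\qquad \eta^\dagger=B\,\overline{\eta^{\log}} .
\]
Then $B\bar B=1$. Comparing $\theta=0$ with $\theta=2\pi$ shows that $H_{jl}$ and $C_{jl}|_D$ vanish unless $\lambda_j=\lambda_l$. This gives the assertions on $H$ and $B$.

Let $X$ be $\partial_\rho$ or $\partial_\theta$, and let $Y$ be the real or imaginary part of some $\partial_{w_j}$. By \eqref{Eq_ModelConn} and $B\bar B=1$, the forms
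\[
\phi_1=\eta^{\log}+\eta^\dagger,\qquad \phi_2=\log z\;\eta^{\log}-\overline{\log z}\;\eta^\dagger
\]
are annihilated by $\nabla^0_X$. The norms of $\phi_1$ and $\nabla^0_Y\phi_1$ are $O(L^{-1/2})$, and those of $\phi_2$ and $\nabla^0_Y\phi_2$ are $O(L^{1/2})$.

Call a form \emph{tame} if it is a combination of the $\eta_j$ with coefficients in $\cR$ and of the $\bar\eta_j$ with coefficients in $\bar\cR$. Call it \emph{small} if these coefficients vanish on $D$. For tame $\phi$, formula \eqref{Eq_ModelConn} gives
\[
|\phi|=O(1),\qquad|\nabla^0_X\phi|=O(L^{-3/2}),\qquad|\nabla^0_Y\phi|=O(1).
\]
For small $\phi$ all three are $O(r^\delta)$. By Proposition~\ref{Prop_Orbit}, the forms $\xi^{\con}=\alpha^{\con}+\overline{\gamma^{\con}}$ and $\zeta^{\con}=\overline{\xi^{\con}}$ are tame, and
\begin{align*}
\xi^{\log}&=\alpha^{\log}+R\,\overline{\alpha^{\log}}=C^{\log}\phi_1+\text{small},\\
\zeta^{\log}&=\gamma^{\log}-R\,\overline{\gamma^{\log}}=-C^{\log}\phi_2+\text{tame}+\log z\cdot\text{small}+\overline{\log z}\cdot\text{small}.
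\end{align*}
The tensor $P=\nabla^0-\nabla$ satisfies $Pv=\nabla^0v$ for $v\in V_\C$. Consequently each member $v$ of the frame
\[
\xi^{\con},\quad\zeta^{\con},\quad L^{1/2}\xi^{\log},\quad L^{-1/2}\zeta^{\log}
\]
satisfies $|v|=O(1)$, $|P_Xv|=O(L^{-3/2})$ and $|P_Yv|=O(1)$. This frame has a constant invertible $Q$-Gram matrix, and $|Q(u,v)|\le|u||v|$. Hence a unit covector has bounded coefficients in it, and \eqref{Eq_MainConn} follows.
\end{proof}

Choose real $\mu_j$ with $\lambda_j=e^{2\pi i\mu_j}$, and define a holomorphic map $A\colon U^*\to\mathrm{GL}(m,\C)$ by
\[
z^{-\mu_j}\alpha_j=\sum_lA_{jl}\vt_l .
\]
By Proposition~\ref{Prop_Asympt}, $g$ is comparable to $\sum|z^{-\mu_j}\alpha_j|^2$ up to powers of $r$. So $g$ has polynomial distortion exactly if $\|A\|\,\|A^{-1}\|=O(r^{-N})$ for some $N$.

\begin{proof}[\textbf{Proof of Theorem~\ref{Thm_Main}}]
\emph{Step 1: Ordering the coframe.}
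Write $\det A=z^\nu e^{mh}$, with $\nu\in\Z$ and $h$ holomorphic on $U^*$. Since $\|A\|\le\|A\|\,\|A^{-1}\|\,|\det A|^{1/m}$, the matrix $e^{-h}A$ has at most a pole along $D$. Thus $\tilde\alpha_j=e^{-h}\alpha_j$ is $z^{\mu_j}$ times a form with at most a pole along $D$.

If $\psi\neq0$ is a power of $z$ times such a form, of any degree, let $\operatorname{ord}\psi$ be the real number $t$ for which $z^{-t}\psi$ is a holomorphic section of $\Omega^\bullet(\log D)$ not vanishing identically on $D$. Renumber the indices inductively as follows. Once the first $j-1$ have been chosen, take as the $j$th a remaining index $l$ which minimizes
\[
\operatorname{ord}\bigl(\tilde\alpha_1\wedge\dots\wedge\tilde\alpha_{j-1}\wedge\tilde\alpha_l\bigr),
\]
and prefer a logarithmic index in case of a tie. Let $t_j$ be this minimum, $t_0=0$, and put
\[
a_j=t_j-t_{j-1},\qquad\Psi_j=z^{-t_j}\,\tilde\alpha_1\wedge\dots\wedge\tilde\alpha_j .
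\]
Then $e^{2\pi ia_j}=\lambda_j$, so (A1) follows from Proposition~\ref{Prop_Orbit}(ii). Let $p$ be the least index with $\Res\Psi_p\not\equiv0$. It exists because $\Psi_m$ has top degree. Outside a proper analytic subset of $D\cap U$, neither $\Res\Psi_p$ nor any of the logarithmic forms $\Psi_j$ vanishes. We shrink $U$ to a neighborhood of a point outside this subset.

\emph{Step 2: Coordinates.}
The $\Psi_j$ are decomposable and define a complete flag of subbundles of $\Omega^1(\log D)$. Indeed, this is true off $D$ and extends by continuity. For $j<p$, the form $\Psi_j$ is holomorphic in the ordinary sense, and its pull-back to $D$ does not vanish. For $j\ge p$, the $j$th subbundle contains a form with nonzero residue, so $\Res\Psi_j$ does not vanish. Hence $z\Psi_j$ is a nonvanishing holomorphic form, equal to $dz\wedge\Res\Psi_j$ along $D$.

The forms $\Psi_1,\dots,\Psi_{p-1},z\Psi_p,\dots,z\Psi_m$ thus define a complete flag of subbundles of $\Omega^1$. Off $D$, its $j$th member is spanned by the closed forms $\alpha_1,\dots,\alpha_j$, so all members are integrable. By the Frobenius theorem there are coordinates $x_1,\dots,x_m$ such that the $j$th member is spanned by $dx_1,\dots,dx_j$.

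Along $D$ the $p$th member contains $dz$. So the fields $\partial_{x_l}$, $l>p$, are tangent to $D$, and $D$ has a defining function depending on $x_1,\dots,x_p$ only. Since $dx_1\wedge\dots\wedge dx_{p-1}$ has nonzero pull-back to $D$, this function can replace $x_p$. From now on we write
\[
z=x_p,\qquad\vt_p=dz/z,\qquad\vt_j=dx_j\quad(j\ne p).
\]
The new $z$ is the old one times a unit, which affects neither the orders nor Proposition~\ref{Prop_Orbit}.

Now $\Psi_j$ is a unit times $\vt_1\wedge\dots\wedge\vt_j$. Therefore
\begin{equation}\label{Eq_Triangular}
\alpha_j=\sum_{l\le j}C_{jl}\,e^hz^{a_l}\vt_l,
\end{equation}
where the $C_{jj}$ are units. For $l<j$, the coefficient of $\vt_1\wedge\dots\wedge\vt_l$ in $\tilde\alpha_1\wedge\dots\wedge\tilde\alpha_{l-1}\wedge\tilde\alpha_j$ is a unit times $z^{t_l}C_{jl}$. By the minimality of $t_l$ we get $C_{jl}\in\cR$. By the rule for ties, $C_{jl}|_D=0$ if $\e_j>\e_l$. Since $C$ is triangular, $C^{-1}$ also has entries in $\cR$.

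\emph{Step 3: The function $h$.}
Adding to $h$ a holomorphic function on $U$ multiplies $C$ by a unit, and is therefore allowed. We use that $\alpha_1=C_{11}e^hz^{a_1}\vt_1$ is closed. If $p=1$, then $h+\log C_{11}$ depends on $z$ only. If $p>1$, then $C_{11}e^hz^{a_1}$ does not depend on $z$, so $a_1=0$ and $h$ is holomorphic on $U$. In both cases we may assume that $h=h(z)$.

For $j\ne p$, the coefficient of $\vt_p\wedge\vt_j$ in $d\alpha_j=0$ gives
\begin{equation}\label{Eq_Key}
(zh'+a_j)\,C_{jj}+z\,\partial_zC_{jj}=z^{a_p-a_j}\,\partial_{x_j}C_{jp}.
\end{equation}
Such an index $j$ exists because $m\ge2$. So $h'$ grows at most polynomially, and $h$ is meromorphic at $z=0$. If $h$ is holomorphic, we replace it by $0$ and put $k=0$. If it has a pole of order $k\geq1$, we take $h^{-1/k}$ as the new coordinate $z$, which multiplies the forms $z^{a_l}\vt_l$ by units. After this, \eqref{Eq_Triangular} says that $\alpha=C\eta$ with $\eta$ as in \eqref{Eq_Eta}, except that the index $p$ plays the role of the index $1$. Proposition~\ref{Prop_Asympt} yields \eqref{Eq_MainMetric} and \eqref{Eq_MainConn}.

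\emph{Step 4: Condition} (A2).
Let $j\neq p$. Unless $k=a_j=0$, the left hand side of \eqref{Eq_Key} is a unit times $z^{-k}$ near $D$. The right hand side is $O(r^{a_p-a_j})$, and it is $o(r^{a_p-a_j})$ if $\e_j>\e_p$. Hence $a_j\ge a_p+k$, with strict inequality if $\e_j>\e_p$.

If $k=a_j=0$, then (A2) can fail only when $\e_j=1$ and $a_p>0$. Suppose that this happens. By Proposition~\ref{Prop_Orbit}(iii),
\[
\gamma_j=-\log z\;\alpha_j+\sum_l\phi_l\,z^{a_l}\vt_l,\qquad\phi_l\in\cR .
\]
The coefficient of $\vt_p\wedge\vt_j$ in $d\gamma_j=0$ gives $C_{jj}=z\,\partial_z\phi_j-z^{a_p}\partial_{x_j}\phi_p$. The right hand side tends to zero at $D$, while $C_{jj}$ is a unit. This contradiction proves (A2), once the index $p$ is moved to the first place.

\emph{Step 5: Uniqueness and existence.}
Suppose that \eqref{Eq_Comparable} holds near some point in two adapted coordinate systems, with types $(k,a,\e)$ and $(\hat k,\hat a,\hat\e)$. Comparing volume forms gives $\Re(h-\hat h)=O(L)$. As $h-\hat h$ has at most a pole along $D$, it is holomorphic. So $k=\hat k$ and $|e^h|\asymp|e^{\hat h}|$.

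The coframes $\vt$ and $\hat\vt$ are both frames of $\Omega^1(\log D)$. The eigenvalues of $|e^{-h}|^2g$ with respect to $\sum|\vt_j|^2$ are comparable to $r^{2a_j}L^{\e_j}$. So the multisets $\{(a_j,\e_j)\}$ and $\{(\hat a_j,\hat\e_j)\}$ coincide. Since $\vt_1(\hat z\partial_{\hat z})\to1$ at $D$, evaluating $g$ on $\hat z\partial_{\hat z}$ gives $r^{2\hat a_1}L^{\hat\e_1}\gtrsim r^{2a_1}L^{\e_1}$. By symmetry $(a_1,\e_1)=(\hat a_1,\hat\e_1)$.

Thus the type is unique at each generic point. It is locally constant on the set of generic points, which is connected. Finally, Section~\ref{Sect_ModelsHigh} provides a structure satisfying \eqref{Eq_Comparable} for each admissible type. It has polynomial distortion, and by the above argument it has the prescribed type.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{Cor_Holonomy}}]
Combine Proposition~\ref{Prop_Orbit}(i) with the equality $\lambda_j=e^{2\pi ia_j}$ from Step~1.
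\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{Thm_Auto}}]
Let $\mathcal K$ be the field of fractions of $\mathcal O(U)$. We first note:
\begin{itemize}
\item[$(*)$] a holomorphic function on $U^*$ which is algebraic over $\mathcal K$ has at most a pole along $D$.
\end{itemize}
Indeed, it satisfies a polynomial equation over $\mathcal O(U)$, whose leading coefficient is $z^N$ times a function not vanishing identically on $D$. So it is $O(r^{-N})$ near some point of $D$. Its Laurent coefficients in $z$ of index less than $-N$ then vanish on an open set, hence identically.

In case (a), $A$ has at most a pole, and by $(*)$ so does $A^{-1}$.

For the other two cases, write vectors in the frame dual to $\vt$, and define a holomorphic tensor $\Theta$ on $U^*$ by
\begin{equation}\label{Eq_Theta}
\Xi(X,Y,Y')=\Theta(X;AY,AY').
\end{equation}
The definition of $\Xi$ gives $|\Xi(X,Y,Y')|\lesssim|\nabla_XI|\,|Y|_g|Y'|_g$. By Proposition~\ref{Prop_Asympt} with $\eta=\alpha$, the norm $|\nabla_XI|$ is bounded for $X=z\partial_z$ and $X=\partial_{w_j}$. Hence $\Theta$ grows at most polynomially, and its entries lie in $\mathcal K$. Nondegeneracy and centrality are Zariski open conditions. If one of them holds at a point of the connected manifold $M\setminus D$, it holds on a dense open set.

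In case (b), \eqref{Eq_Theta} is a system of polynomial equations over $\mathcal K$ for the entries of $A$. Let $\mathfrak d$ be a $\mathcal K$-linear derivation of the field generated by these entries over $\mathcal K$, and put $E=A^{-1}\mathfrak dA$. Applying $\mathfrak d$ to \eqref{Eq_Theta} gives
\[
\Xi(\cdot,E\cdot,\cdot)+\Xi(\cdot,\cdot,E\cdot)=0 .
\]
By symmetry the same holds for each of the three pairs of slots. So $\Xi(E\cdot,\cdot,\cdot)=0$, and $E=0$ by nondegeneracy. A finitely generated extension in characteristic zero with no nonzero derivations is algebraic. By $(*)$, both $A$ and $A^{-1}$ have at most a pole. Thus in cases (a) and (b) the metric grows at most polynomially, which forces $k=0$.

In case (c), consider the linear system
\[
\Theta(X;A'Y,\cdot)=\Theta(Y;A'X,\cdot)\qquad\text{for all }X,Y
\]
for an unknown matrix $A'$. Its coefficients lie in $\mathcal K$. At a given point, $A'=AE$ is a solution exactly if $\Xi(X,EY,\cdot)=\Xi(EX,Y,\cdot)$. So on a dense open set the solution space is the line spanned by $A$. Hence the system has corank one over $\mathcal K$, and $A$ is a scalar multiple of a matrix over $\mathcal K$. All products of an entry of $A$ and an entry of $A^{-1}$ therefore lie in $\mathcal K$. By $(*)$ we get $\|A\|\,\|A^{-1}\|=O(r^{-N})$.
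\end{proof}

\begin{remark}\label{Rem_Central}
To see that generic cubic forms are central for $m\ge3$, it suffices to give one example. Take $\Xi=x_1q$ with $q=x_2^2+\dots+x_m^2$. If $\Xi(E\cdot,\cdot,\cdot)$ is symmetric, it is a cubic whose partial derivatives lie in the span of $q,x_1x_2,\dots,x_1x_m$. Such a cubic equals $c\,x_1q+G(x_2,\dots,x_m)$, where all partial derivatives of $G$ are multiples of $q$. Then $G$ is the cube of a linear form, which must vanish because $q$ has rank at least two. Since $\Xi$ is nondegenerate, $E=c$.
\end{remark}

\begin{remark}\label{Rem_Sharp}
Polynomial distortion can fail for $m\geq2$, as one sees from the product of the model \eqref{Eq_Model2D} with $f=e^{1/z}$ and flat $\C^{m-1}$.

Exceptional points can occur as well. Pull back the flat structure of $\C^2$ by $(z,w)\mapsto(zw,z^2)$, which is an immersion for $z\neq0$. Where $w\ne0$, the coordinates $(zw,w^{-2})$ show that the type is $k=0$, $a=(1,2)$, $\e=(0,0)$. If \eqref{Eq_MainMetric} held at the origin in some adapted coordinates, we would have $|z\partial_z|_g\gtrsim r$ near the origin. But along $w=0$ this length is comparable to $r^2$.
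\end{remark}

\begin{thebibliography}{99}

\bibitem{ACD} D.~V. Alekseevsky, V. Cort\'es, C. Devchand, \emph{Special complex manifolds}, J. Geom. Phys. 42 (2002), 85--105.

\bibitem{BBGM} A. Belotto da Silva, E. Bierstone, V. Grandjean, P.~D. Milman, \emph{Resolution of singularities of the cotangent sheaf of a singular variety}, arXiv:1504.07280.

\bibitem{CH} M. Callies, A. Haydys, \emph{Local models of isolated singularities for affine special K\"ahler structures in dimension two}, arXiv:1711.09118.

\bibitem{Deng} Y. Deng, \emph{On the nilpotent orbit theorem of complex variations of Hodge structure}, Forum Math. Sigma 11 (2023).

\bibitem{DM} R. Donagi, E. Markman, \emph{Spectral curves, algebraically completely integrable Hamiltonian systems, and moduli of bundles}, arXiv:alg-geom/9507017.

\bibitem{FSX} Y. Feng, Y. Shi, B. Xu, \emph{Characterizing isolated singularities of conformal hyperbolic metrics}, arXiv:1906.07522; see also arXiv:1711.01018.

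\bibitem{Freed} D.~S. Freed, \emph{Special K\"ahler manifolds}, Comm. Math. Phys. 203 (1999), 31--52.

\bibitem{Harrison} D.~K. Harrison, \emph{A Grothendieck ring of higher degree forms}, J. Algebra 35 (1975), 123--138.

\bibitem{Haydys} A. Haydys, \emph{Isolated singularities of affine special K\"ahler metrics in two dimensions}, Comm. Math. Phys. 340 (2015), 1231--1237.

\bibitem{HX} A. Haydys, B. Xu, \emph{Special K\"ahler structures, cubic differentials and hyperbolic metrics}, Selecta Math. 26 (2020), no.~37.

\bibitem{Hitchin} N.~J. Hitchin, \emph{The moduli space of complex Lagrangian submanifolds}, Asian J. Math. 3 (1999), 77--91.

\bibitem{HP} W.-C. Hsiang, V. Pati, \emph{$L^2$-cohomology of normal algebraic surfaces I}, Invent. Math. 81 (1985), 395--412.

\bibitem{HWX} Z. Huang, S. Wang, B. Xu, \emph{Local models for special K\"ahler metric singularities along the discriminant locus of the $\mathrm{SL}_2(\C)$ Hitchin base}, arXiv:2601.03761.

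\bibitem{HO} J.-M. Hwang, K. Oguiso, \emph{Local structure of principally polarized stable Lagrangian fibrations}, arXiv:1007.2043.

\bibitem{Lu} Z. Lu, \emph{A note on special K\"ahler manifolds}, Math. Ann. 313 (1999), 711--713.

\bibitem{SS} C. Sabbah, C. Schnell, \emph{Degenerating complex variations of Hodge structure in dimension one}, arXiv:2206.08166.

\bibitem{Schmid} W. Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. 22 (1973), 211--319.

\bibitem{SWX} Y. Shi, K. Wang, B. Xu, \emph{Polynomial area growth and cubic singularities of affine special K\"ahler metrics in real dimension two}, arXiv:2609.32087.

\bibitem{SZ} S. Sun, R. Zhang, \emph{Collapsing geometry of hyperk\"ahler 4-manifolds and applications}, arXiv:2108.12991.

\bibitem{TZ} V. Tosatti, Y. Zhang, \emph{Collapsing hyperk\"ahler manifolds}, arXiv:1705.03299.

\end{thebibliography}
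\end{document}
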